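\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\hfill$\Box$\par\medskip}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Which Soergel categories have a finite presentation?}
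\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite set $\cS$ of reflections of arbitrary finite orders, generating a linear group $G$, defines a tensor category $\B$ of Bott--Samelson bimodules. We give a finite presentation of $\B$ whenever $(G,\cS)$ is a Dyer system. This class contains the Coxeter groups and the graph products of finite cyclic groups. For strongly irreducible orthogonal or unitary groups in dimension at least three, whose generators with conjugate mirrors have equal orders, we prove the converse: if $(G,\cS)$ is not a Dyer system, then $\B$ is not even finitely generated.
\end{abstract}

\section{Introduction}

In 1992 \cite{So}, Soergel introduced the tensor category generated by the bimodules $\theta_s=R\otimes_{R^s}R$. Here $s$ runs over the simple reflections of a Coxeter group, and $R$ is the ring of polynomial functions on a representation $V$. In 2008 \cite{L2}, Libedinsky presented this category by generators and relations, for a right-angled group and a reflection faithful $V$.

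The restriction on the Coxeter matrix was lifted by Elias and Khovanov \cite{EK} in type $A$, by Elias \cite{E} in rank two, and by Elias and Williamson \cite{EW1,EW2} in general, except for one relation in type $H_3$. That relation has now been computed by Nechitailo \cite{N} and by Sandvik \cite{Sa}. By the work of Abe \cite{A1,A2} and Hazi \cite{H}, faithfulness of $V$ can replace reflection faithfulness. All these presentations of the bimodule category concern involutions which form a Coxeter system inside $GL(V)$.

However, $\theta_s$ makes sense for any reflection $s$ of finite order. So every finite set $\cS$ of reflections defines a category $\B$, and we can ask for a presentation of it. The question includes complex reflections and non-faithful representations of Coxeter groups. The closest earlier work we know is the following. Gobet and Thiel computed the Grothendieck ring for the three reflections of type $A_2$ \cite{GT1}, and studied a different bimodule attached to one complex reflection \cite{GT2}. Shchigolev \cite{Sh} studied by localization the morphism spaces for arbitrary reflections of a Coxeter group.

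In this paper we prove two theorems. Let $G$ be the group generated by $\cS$. Theorem \ref{pres} gives a finite presentation of $\B$ when $(G,\cS)$ is a Dyer system. For graph products of cyclic groups the proof uses no earlier presentation, and the case where all orders are $2$ covers the setting of \cite{L2}. In general we use the Coxeter case as an input.

Theorem \ref{converse} shows that this range is optimal for strongly irreducible orthogonal and unitary groups in dimension at least three:
$$\B\text{ finitely generated}\iff\B\text{ finitely presented}\iff(G,\cS)\text{ Dyer}.$$
(Generators with conjugate mirrors are required to have the same order.) In particular, faithfulness cannot be removed from the theorem of \cite{L2} by adding finitely many generators, whatever relations are allowed. The converse needs some hypothesis, since it fails in type $A_2$. We do not settle the question for finite groups, for monomial groups, in dimension two, or in the absence of an invariant form.

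Sections \ref{prel} and \ref{secT} contain the definitions and statements, and section \ref{plan} outlines the arguments. Theorem \ref{pres} is proved in sections \ref{red} and \ref{add}, and theorem \ref{converse} in sections \ref{walls} to \ref{end}.

\section{Notations and preliminaries}\label{prel}

\subsection{Reflections and bimodules}

Let $V$ be a finite dimensional vector space over a field $k$. Put $R=\mathrm{Sym}(V^*)$, and let $Q$ be its field of fractions. A \emph{reflection} is an element $s\in GL(V)$ whose order $n_s$ is finite and invertible in $k$, and whose fixed space is a hyperplane $H_s$, its \emph{mirror}. We choose an equation $x_s\in V^*$ of $H_s$. Then $V^*=(V^*)^s\oplus kx_s$, and $R^s$ is generated by $(V^*)^s$ and $x_s^{n_s}$.

Throughout, $\cS$ is a finite set of reflections with distinct mirrors, and $G\subset GL(V)$ is the group they generate. The forms $g(x_s)$, for $g\in G$ and $s\in\cS$, are called \emph{roots}.

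\begin{definition}
For a word $u=s_1\ldots s_l$ in $\cS$, put $\theta_u=\theta_{s_1}\otimes_R\cdots\otimes_R\theta_{s_l}$. We denote by $\B$ the $k$-linear tensor category with objects the $\theta_u$ and with all bimodule maps as morphisms. It is \emph{finitely generated} if finitely many morphisms give all the others by composition, tensor product and linear combination.
\end{definition}

Adding direct sums and summands to $\B$ gives the Soergel category. We omit the tensor sign between objects.

\subsection{Some morphisms}\label{mor}

Fix $s$, and write $n=n_s$, $x=x_s$. Let $\partial_s:R\to R^s$ be the $R^s$-linear map taking the coefficient of $x^{n-1}$ in the basis $1,x,\ldots,x^{n-1}$. The bases $(x^i)$ and $(x^{n-1-i})$ are dual for $\partial_s$. So $\theta_s$ is a Frobenius algebra, with product, unit, coproduct and counit
\begin{align*}
j_s(q_1\otimes q_2\otimes q_3)&=q_1\partial_s(q_2)\otimes q_3,&
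\epsilon_s(1)&=\textstyle\sum_{i=0}^{n-1}x^i\otimes x^{n-1-i},\\
p_s(q_1\otimes q_2)&=q_1\otimes1\otimes q_2,&
m_s(q_1\otimes q_2)&=q_1q_2.
\end{align*}

\begin{definition}
A morphism with source $\theta_u\theta_v$ is \emph{dotted on $u$} if it is a sum of morphisms $\psi\circ(\id\otimes m_s\otimes\id)$ in which $m_s$ is applied to a letter of $u$. If $v$ is empty, we simply say \emph{dotted}.
\end{definition}

\subsection{States}\label{states}

With $X=1\otimes x$ we have $\theta_s=R[X]/(X^n-x^n)$. For $h\in\gen s$ put
$$\delta_h=\frac{X^n-x^n}{X-h(x)}\in\theta_s .$$
Then $\delta_hq=h(q)\delta_h$ for $q\in R$. The $\delta_h$ are monic in $X$, they are all congruent modulo $x\theta_s$, and they form a basis once $x$ is inverted.

A \emph{state} of $u=s_1\ldots s_l$ is a sequence $e=(h_1,\ldots,h_l)$ with $h_i\in\gen{s_i}$. We put
$$\overline e=h_1\cdots h_l,\qquad r_i(e)=h_1\cdots h_{i-1}(x_{s_i}),\qquad \delta_e=\delta_{h_1}\otimes\cdots\otimes\delta_{h_l}.$$
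The $\delta_e$ form a $Q$-basis of $Q\otimes_R\theta_u$, and $\delta_eq=\overline e(q)\delta_e$. As $G$ acts faithfully on $R$, a morphism sends $\delta_e$ to a combination of the $\delta_{e'}$ with $\overline{e'}=\overline e$. For involutions this is the localization used in \cite{EW2}.

\subsection{Graphical notation}\label{graph}

We draw a composite of tensor products of morphisms as a diagram in a strip, with strands coloured by $\cS$ and one box for each morphism. The cup $p_s\epsilon_s$ and the cap $m_sj_s$ make $\theta_s$ self-dual. So the value of a diagram does not change under isotopies which keep the boxes upright. In particular, the part of a diagram inside a disc may be treated as a single box. This only requires adding cups and caps to strands that are already present.

\subsection{Dyer systems}\label{dyer}

\begin{definition}
The pair $(G,\cS)$ is a \emph{Dyer system} \cite{Dy,PS} if $G$ has the presentation
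$$s^{n_s}=1,\qquad sts\cdots=tst\cdots\quad(m(s,t)\text{ factors on each side})$$
for a Coxeter matrix $m$ such that $2<m(s,t)<\infty$ only occurs when $n_s=n_t=2$.
\end{definition}

For a Dyer system, let $W$ be the Coxeter group with matrix $m$. We call a word \emph{reduced} if it is reduced in $W$. The solution of the word problem \cite[thm.~2.2 and lemma 2.5]{PS} has the following consequence.
\begin{description}
\item[(D)] Let $e$ be a state of a reduced word $u$ with all $h_i\neq1$. If $\overline e$ lies in the subgroup generated by $L\subset\cS$, then every letter of $u$ lies in $L$.
\end{description}

Let $\cS_0$ be the set of those $s$ for which $2<m(s,t)<\infty$ for some $t$. It generates a Coxeter group, and it is empty for a graph product of cyclic groups. On $\cS_0$ we assume the vanishing of two-coloured binomial coefficients \cite[assumption 1.1]{A2}, which is automatic in characteristic zero. We use three known facts about $\cS_0$.
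\begin{itemize}
\item If $m(s,t)<\infty$, there is a unique morphism of degree zero $f_{st}:\theta_{sts\ldots}\to\theta_{tst\ldots}$ ($m(s,t)$ letters) which preserves $1\otimes\cdots\otimes1$ \cite{A1,A2}.
\item The double leaves, which are built from the $f_{st}$ and the morphisms of section \ref{mor}, form bases of the morphism spaces \cite{A1}.
\item Finitely many relations among these morphisms imply all the others \cite{EW1,EW2,A2,H,N,Sa}.
\end{itemize}
The morphisms in Abe's category are here all the bimodule maps, by section \ref{states}.

If $s,t\in\cS$ and $m(s,t)=2$, then $t$ fixes $x_s$ and $s$ fixes $x_t$, because the mirrors are distinct. Hence $\theta_s\theta_t\cong R\otimes_{R^{\gen{s,t}}}R\cong\theta_t\theta_s$. We call this isomorphism $f_{st}$ as well.

\section{The tensor category \textbf{T}}\label{secT}

\begin{definition}
Let $(G,\cS)$ be a Dyer system. The strict $k$-linear tensor category $\T$ has generating objects $\theta_s$, for $s\in\cS$, and unit $\one$. Its generating morphisms are $j_s,\epsilon_s,p_s,m_s$, the $f_{st}$ for $s\ne t$ with $m(s,t)<\infty$, and a basis of $V^*$, viewed as endomorphisms of $\one$. As $\mathrm{End}(\one)$ is commutative, every polynomial defines an endomorphism of $\one$. For $0\leq i<n_s$ put
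$$\iota_i=(\id\otimes x_s^i\otimes\id)\circ p_s,\qquad \pi_i=j_s\circ(\id\otimes x_s^{n_s-1-i}\otimes\id).$$
We impose the following relations.
\begin{enumerate}
\item\label{R1} $(\theta_s,j_s,\epsilon_s,p_s,m_s)$ is a Frobenius algebra.
\item\label{R2} $q\otimes\id_{\theta_s}=\id_{\theta_s}\otimes q$ for $q\in(V^*)^s$ and for $q=x_s^{n_s}$.
\item\label{R3} $m_s\epsilon_s=n_sx_s^{n_s-1}$, \ $\pi_0p_s=\id$, \ and $\pi_ip_s=0$ for $i>0$.
\item\label{R4} $\sum_i\iota_i\pi_i=\id_{\theta_s\theta_s}$.
\item\label{R5} $f_{ts}f_{st}=\id$ if $m(s,t)=2$.
\item\label{R6} Let $\phi:\theta_u\to\theta_v$ be a generator which is not a polynomial, and suppose that $m(s,t)=2$ for every letter $t$ of $uv$. Then
$$(\phi\otimes\id)\circ c_u=c_v\circ(\id\otimes\phi),$$
where $c_u:\theta_s\theta_u\to\theta_u\theta_s$ is the composite of the $f_{st}$.
\item\label{R7} The generators with colours in $\cS_0$ satisfy the relations that they satisfy in $\B$. By section \ref{dyer}, the relations of Elias and Williamson, completed in type $H_3$, are enough.
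\end{enumerate}
\end{definition}

Relations \ref{R1} to \ref{R4} are the usual relations of a Frobenius extension, as in \cite{ESW}. Relations \ref{R5} and \ref{R6} follow the pattern of \cite{L2}. We can now state our results.

\begin{theorem}\label{pres}
Let $(G,\cS)$ be a Dyer system as in section \ref{dyer}. Sending each generator to the bimodule map of the same name defines an equivalence of tensor categories $F:\T\to\B$. In particular $\B$ is finitely presented.
\end{theorem}

\begin{proposition}\label{exist}
Every abstract Dyer system with finitely many generators, all of finite order, occurs in theorem \ref{pres} with $k=\C$.
\end{proposition}

Recall that $G$ is \emph{strongly irreducible} if each of its subgroups of finite index acts irreducibly on $V$.

\begin{theorem}\label{converse}
Let $k=\C$ and $\dim V\geq3$. Suppose that $G$ is strongly irreducible and preserves a non-degenerate form, either symmetric bilinear or Hermitian of any signature. Suppose that elements of $\cS$ with $G$-conjugate mirrors have the same order. Then the following are equivalent:
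\begin{enumerate}
\item[(i)] $\B$ is finitely generated;
\item[(ii)] $\B$ is finitely presented;
\item[(iii)] $(G,\cS)$ is a Dyer system.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{orth}
Let $V$ be an irreducible complex orthogonal representation of a Coxeter group of finite rank, in which the simple reflections act as reflections. Suppose that $\dim V\geq3$ and that the image $G$ is infinite. Then $\B$ is finitely generated if and only if the images of the simple reflections form a set of Coxeter generators of $G$.
\end{corollary}

For example, let $G=\gen s*\gen t*\gen r$ be the free product of three groups of order $2$ in its geometric representation, and take $\cS=\{s,t,r,sts\}$. This is a three dimensional representation of a right-angled Coxeter group of rank four. Its image is virtually free, and yet $\B$ is not finitely generated.

\begin{remark}
For the three reflections of type $A_2$ there are finitely many indecomposable bimodules up to shift \cite{GT1}. So for some $N$, the identity of every word of length $N+1$ is a sum of morphisms factoring through shorter words. As morphism spaces are finitely generated $R$-modules, $\B$ is finitely generated in this case, although $(G,\cS)$ is not a Dyer system.
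\end{remark}

\section{An outline of the proofs}\label{plan}

\begin{itemize}
\item \emph{Section \ref{red}}: $F$ is an equivalence as soon as $\mathrm{End}(\one)$ consists of polynomials and all morphisms from non-empty reduced words to $\one$ are dotted.
\item \emph{Section \ref{add}}: this property survives when we add one generator outside $\cS_0$.
\item \emph{Section \ref{walls}}: if $(G,\cS)$ is not a Dyer system, we can walk around some wall of the Cayley graph.
\item \emph{Section \ref{poles}}: a planar diagram with small boxes cannot produce a coefficient $1/\xi\eta$ from two interlaced pairs of letters with roots $\xi$ and $\eta$, provided that the walls with root in $\gen{\xi,\eta}$ are far from each other.
\item \emph{Section \ref{plane}}: such planes $\gen{\xi,\eta}$ exist.
\item \emph{Section \ref{end}}: by walking around walls we build a morphism with the forbidden coefficient.
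\end{itemize}

\section{Reduction to dotted morphisms}\label{red}

\subsection{The functor}

Relations \ref{R1} to \ref{R4} hold in $\B$ by section \ref{mor}, and relations \ref{R5} and \ref{R7} hold by definition. For relation \ref{R6}, write $R=\mathrm{Sym}((V^*)^s)\otimes k[x_s]$. The bimodule $\theta_s$ comes from the second factor. The morphism $\phi$ comes from the first one; for $\phi=f_{tt'}$ this follows from its uniqueness. Under these identifications $c_u$ and $c_v$ are identities. So $F$ is well defined.

For $J\subset\cS$, let $\T_J$ be the tensor subcategory of $\T$ generated by the polynomials and the generators with colours in $J$. In this section we fix $J$, and all words and morphisms are taken in $\T_J$.

\begin{lemma}\label{braid}
The morphisms $(\id\otimes m_r\otimes\id)\circ f_{st}$ and $f_{ts}f_{st}-\id$ are dotted.
\end{lemma}

\begin{proof}
If $m(s,t)=2$ we use relations \ref{R5} and \ref{R6}. Otherwise $s,t\in\cS_0$, and by relation \ref{R7} we may compute with double leaves in $\B$. Let $u=sts\ldots$ be the source of $f_{st}$. Every light leaf of $u$ except the top one can be chosen to begin with $m_s$ or $m_t$. So every morphism from $\theta_u$ to a shorter word is dotted, and $f_{ts}f_{st}$ is the sum of $q\otimes\id$, with $q\in R$, and a dotted morphism.

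Consider the coefficient of $\delta_{(s,t,s,\ldots)}$. It vanishes on the image of a dotted endomorphism, but not on $1\otimes\cdots\otimes1$, which is fixed by $f_{ts}f_{st}$. Hence $q=1$.
\end{proof}

\subsection{A criterion}

Put $\Delta_s=\ker m_s$ and $\Delta_u=\Delta_{s_1}\cdots\Delta_{s_l}$. These bimodules are free on each side. So $\Delta_u$ is the common kernel of the maps $\id\otimes m_{s_i}\otimes\id$ on $\theta_u$. Over $Q$ it is spanned by the $\delta_e$ with all $h_i\neq1$.

For $u$ reduced and $v$ arbitrary, let $\cM(u,v)$ be the quotient of $\Hom_{\T_J}(\theta_u\theta_v,\one)$ by the morphisms dotted on $u$. Put $\widehat\cM(u,v)=\Hom_{R\text{-}R}(\Delta_u\theta_v,R)$. Applying $F$ and restricting, we get a map
$$\res_{u,v}:\cM(u,v)\longrightarrow\widehat\cM(u,v).$$
The induction in the next proof is modelled on the light leaves of \cite{L1}.

\begin{proposition}\label{crit}
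The maps $\res_{u,v}$ are surjective, and $F$ is full on $\T_J$. Moreover the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is faithful on $\T_J$;
\item[(b)] all the maps $\res_{u,v}$ are bijective;
\item[(c)] every endomorphism of $\one$ is a polynomial, and every morphism $\theta_u\to\one$ with $u$ reduced and non-empty is dotted.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove, by induction on the length of $v$, that $\res_{u,v}$ is surjective, and that it is bijective if (c) holds. We have $\widehat\cM(\emptyset,\emptyset)=R$, and $\widehat\cM(u,\emptyset)=0$ for $u\neq\emptyset$ by (D). This settles the case $v=\emptyset$. We now pass from $v$ to $sv$.

Suppose that $us$ is reduced. Composition with $m_s$ gives a commutative diagram with exact rows
$$\begin{array}{ccccccccc}
&&\cM(u,v)&\to&\cM(u,sv)&\to&\cM(us,v)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
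0&\to&\widehat\cM(u,v)&\to&\widehat\cM(u,sv)&\to&\widehat\cM(us,v).
\end{array}$$
If the outer vertical maps are surjective, or bijective, so is the middle one.

Suppose that $us$ is not reduced. By lemma \ref{braid}, a braid move on $u$ induces compatible isomorphisms on $\cM$ and $\widehat\cM$. So we may assume that $u=u's$. By relations \ref{R2}, \ref{R3} and \ref{R4}, the $\iota_i$ exhibit $\theta_s\theta_s$ as a direct sum of $n_s$ copies of $\theta_s$. For $i>0$ replace $\iota_i$ by $\iota_i-\iota_0\circ(x_s^i\otimes\id)$. In the new decomposition, $m_s\otimes\id$ is the projection on the summand of index $0$. Therefore $\res_{u's,sv}$ is a direct sum of $n_s-1$ copies of $\res_{u',sv}$, which we have just treated.

This ends the induction. Taking $u=\emptyset$ and using duality, we see that $F$ is full and that (b) implies (a). Taking $v=\emptyset$, we see that (b) implies (c).

Finally assume (a). Then $\res_{\emptyset,v}$ is injective for all $v$. In the diagram above, the left vertical map is surjective. So if the middle one is injective, the right one is injective too. Induction on the length of $u$ gives (b).
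\end{proof}

\section{Conclusion of the proof of theorem \ref{pres}}\label{add}

\subsection{One colour}

\begin{lemma}\label{onecol}
In $\T_{\{s\}}$, every endomorphism of $\one$ is a polynomial, and every morphism $\theta_s\to\one$ is a polynomial times $m_s$.
\end{lemma}

\begin{proof}
For $l\geq1$, consider the morphisms $\theta_s^l\to\one$ which insert polynomials in the $l+1$ gaps, then multiply all the strands with $j_s$, and finally apply $m_s$. For $l=0$ take the polynomials. It is enough to show that the span of this family is stable under precomposition with a generator in any position.

This is clear for polynomials, and it follows from associativity for $j_s$. For $\epsilon_s$ we use the unit axiom, or relation \ref{R3} if $l=1$. For $p_s$ we use the identity $j_s(\id\otimes q\otimes\id)p_s=\partial_s(q)\otimes\id$, which follows from relations \ref{R2} and \ref{R3}. For $m_s$ the case $l=0$ is clear. If $l\geq1$ we are reduced to the previous cases, since relation \ref{R4} gives
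$$m_s\otimes\id=\sum_i(x_s^i\otimes\id)\pi_i,\qquad\id\otimes m_s=\sum_i(\id\otimes x_s^i)\pi_i.$$
\end{proof}

We prove that every $J$ satisfies the conditions of proposition \ref{crit}, by induction on $|J\setminus\cS_0|$. For $J\subset\cS_0$ this is relation \ref{R7}. Otherwise choose $s\in J\setminus\cS_0$, and put
$$J'=J\setminus\{s\},\qquad L=\{t\in J:m(s,t)=2\},\qquad J''=L\cup\{s\}.$$
By induction the conditions hold for $J'$ and for $L$.

\subsection{The set $J''$}

Using the $f_{st}$, we move all the letters $s$ of a word in $J''$ to its right end. Consider a generator tensored with identities, and conjugate it by these isomorphisms. By relations \ref{R5} and \ref{R6}, the result has the form $\phi\otimes\id$ or $\id\otimes\psi$, with $\phi$ in $\T_L$ and $\psi$ in $\T_{\{s\}}$. For the linear forms we use relation \ref{R2} instead: the elements of $(V^*)^s$ cross the strands of colour $s$, and $x_s$ crosses the strands with colour in $L$. So, up to these isomorphisms, every morphism of $\T_{J''}$ is a sum of morphisms $\phi\otimes\psi$.

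After this reordering, a reduced word in $J''$ is a reduced word in $L$ followed by at most one $s$. Condition (c) for $J''$ now follows from condition (c) for $L$ and from lemmas \ref{onecol} and \ref{braid}.

\subsection{The set $J$}

Take a diagram $\theta_u\to\one$ of $\T_J$, with $u$ reduced. Shade a thin neighbourhood of the union of the strands of colour $s$ and the boxes they touch. The shaded part only contains colours of $J''$, and the unshaded part only colours of $J'$. The frontier between the two consists of circles and of arcs ending on the source line. All strands crossing the frontier have their colour in $L$.

An innermost circle encloses a morphism of $\T_{J'}$ or of $\T_{J''}$ between words in $L$. The functor $F$ is faithful on these two categories and full on $\T_L$, so this morphism belongs to $\T_L$. We rewrite it in $\T_L$ and give the disc the shading of its surroundings. Working term by term, we remove all the circles in this way.

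If there is no arc, the diagram now lies in $\T_{J'}$, where (c) is known. Otherwise an innermost arc cuts off a segment $u'$ of $u$. This segment is either one letter $s$, or the word between two consecutive letters $s$. In both cases $u'$ is reduced and has a letter outside $L$, because $u$ is reduced.

The part cut off is a morphism $\theta_{u'}\to\theta_z$ of $\T_{J''}$ or of $\T_{J'}$, where $z$ is a word in $L$. Let $v$ be $z$ read backwards. By (D) we have $\widehat\cM(u',v)=0$, so $\cM(u',v)=0$ by condition (b). By duality, the part cut off is dotted. Hence the whole diagram is dotted. This proves (c) for $J$, and theorem \ref{pres} is the case $J=\cS$. \hfill$\Box$

\subsection{Proof of proposition \ref{exist}}

Put $a_{ss}=1$. For $s\neq t$ put $a_{st}=-\cos(\pi/m(s,t))$ if $s,t\in\cS_0$ or if $m(s,t)=2$. Take the remaining $a_{st}\in\C$ algebraically independent over $\overline{\mathbb Q}$. Let $V$ have basis $(v_s,y_s)_{s\in\cS}$. Define $x_s$ by $x_s(v_t)=a_{st}$, $x_s(y_s)=1$ and $x_s(y_t)=0$ for $t\neq s$. The formula
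$$s(v)=v+(e^{2\pi i/n_s}-1)\,x_s(v)\,v_s$$
defines a representation of the Dyer group by reflections with distinct mirrors.

Let $M_{rt}(g)$ be the coefficient of $v_r$ in $g(y_t)$. Let $g=\overline e$, where $e$ is a state with all $h_i\neq1$ of a reduced word for $w\in W$. We claim that
$$M_{rt}(g)\neq0\quad\text{if }w\notin W_{\cS\setminus\{r\}}W_{\cS\setminus\{t\}}.$$
Faithfulness follows by taking for $r=t$ a letter of $w$.

We use induction on the length. Multiplying $g$ on the left by a generator other than $r$, or on the right by a generator other than $t$, does not change $M_{rt}(g)$. So we may assume that every reduced word for $w$ begins with $r$ and ends with $t$. If all its letters lie in $\cS_0$, then by positivity of roots $y_t-g(y_t)$ is a combination with positive coefficients of the $v_s$ for which $s$ occurs in $w$.

Otherwise take a letter $s\notin\cS_0$ of $w$, and cut the word at the occurrences of $s$. This gives $g=g_0h_1g_1\cdots h_dg_d$ with $h_i\in\gen s\setminus\{1\}$. Regard $M_{rt}(g)$ as a polynomial in the $a_{sb}$ and $a_{cs}$, where $b$ and $c$ run over the generators not commuting with $s$. Up to a non-zero constant, its part of highest possible degree is
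$$\Big(\sum_cM_{rc}(g_0)a_{cs}\Big)\prod_{0<i<d}\Big(\sum_{b,c}a_{sb}M_{bc}(g_i)a_{cs}\Big)\Big(\sum_ba_{sb}M_{bt}(g_d)\Big).$$
The first factor is omitted if $r=s$, and the last one if $t=s$. Each $g_i$ appearing here has a letter $b$ not commuting with $s$: otherwise the word would not be reduced, or $s$ could be moved to one of its ends. By induction the corresponding coefficient $M_{rb}(g_0)$, $M_{bb}(g_i)$ or $M_{bt}(g_d)$ is non-zero. So the product is non-zero. \hfill$\Box$

\section{Walls}\label{walls}

From now on we work under the hypotheses of theorem \ref{converse}.

Let $\Gamma$ be the graph with vertex set $G$ and with an edge from $g$ to $gh$ for every $s\in\cS$ and $h\in\gen s\setminus\{1\}$. This edge has \emph{letter} $h$, \emph{root} $g(x_s)$ and \emph{mirror} $H=gH_s$. The edges with mirror $H$ form the \emph{wall} $H$.

The cyclic group $C_H=g\gen sg^{-1}$ only depends on $H$. Indeed its order does by hypothesis, and a reflection preserving the form is determined by its mirror and its determinant. Crossing an edge of the wall $H$ amounts to multiplying on the left by an element of $C_H$. So $C_H$ acts transitively on the components of the graph $\Gamma\setminus H$ obtained by deleting the edges of the wall.

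\begin{definition}
An element of $C_H\setminus\{1\}$ is \emph{loose} if it stabilizes a component of $\Gamma\setminus H$.
\end{definition}

As $C_H$ is abelian, a loose element stabilizes every component. Conjugates and inverses of loose elements are loose. The next lemma is a case of Genevois' characterization of rotation groups \cite[thm.~1.1]{G}. We include a proof, based on Matsumoto's argument.

\begin{lemma}\label{loose}
If there is no loose element, then $(G,\cS)$ is a Dyer system.
\end{lemma}

\begin{proof}
Each $C_H$ acts simply transitively on the components of $\Gamma\setminus H$. Suppose that a path crosses $H$ twice, the first time by $c\in C_H$. Applying $c^{-1}$ to the stretch between the two crossings gives a shorter path with the same ends. On the other hand, a wall crossed exactly once separates the ends. So a path is geodesic if and only if it crosses each wall at most once.

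Call $a\in\gen s\setminus\{1\}$ a \emph{first letter} of $g$ if some geodesic word for $g$ begins with $a$. Then $g$ and $a$ lie in the same component of $\Gamma\setminus H_s$, so $g$ has at most one first letter in $\gen s$. Conversely, if $g$ lies in the component of $a$, every geodesic word for $g$ crosses $H_s$ by $a$. Deleting the corresponding letter and putting $a$ in front gives another geodesic word for $g$.

Let $a\in\gen s$ and $b\in\gen t$ be first letters of $g$, with $s\neq t$. Write $[a,b]_i$ for the word $aba\ldots$ of length $i$. Suppose that both $[a,b]_i$ and $[b,a]_i$ begin geodesic words for $g$, and apply the exchange just described to the second word. The deleted letter is not among the first $i-1$, since two equal letters would become adjacent. So either $[a,b]_i=[b,a]_i$ in $G$, or $[a,b]_{i+1}$ begins a geodesic word for $g$. The same holds with $a$ and $b$ interchanged. We therefore reach a relation $[a,b]_m=[b,a]_m$, with $m\geq2$, both sides of which begin geodesic words for $g$.

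By induction on the length, these relations connect any two geodesic words for the same element. If $w$ is geodesic and $aw$ is not, with $a\in\gen s$, then $w$ crosses $H_s$ and so has a first letter in $\gen s$. Hence these relations, together with those of the groups $\gen s$, present $G$.

If $m=2$, then $a$ and $b$ are commuting reflections with distinct mirrors, so $s$ and $t$ commute. If $m\geq3$, put $w=[b,a]_{m-1}$. Then $aw=wc$ with $c\in\{a,b\}$, so $w$ carries the mirror of $c$ to $H_s$. For any $a'\in\gen s\setminus\{1\}$ we get $a'w=wc'$ for a letter $c'$. The word $wc'$ is geodesic, as it crosses the same walls as $wc$. Thus $a'$ and $b$ are first letters of $a'w$, and by the above $ba'$ begins a geodesic word for this element. So does $ba$, and therefore $a'=a$. This gives $n_s=2$, and by symmetry $n_t=2$.
\end{proof}

\section{Poles of planar morphisms}\label{poles}

Fix $N\geq2$. Let $\B_N$ be the tensor subcategory of $\B$ generated by all morphisms between words of length at most $N$. Let $\Phi_N$ be the finite set of roots $g(x_s)$ with $g$ at distance at most $N$ from $1$ in $\Gamma$.

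\begin{definition}
A plane $P\subset V^*$ is \emph{sparse} if, for each $g\in G$, any two elements of $P\cap g\Phi_N$ are proportional.
\end{definition}

Given $P$, let $\mathfrak p$ be the prime ideal of $R$ that it generates, and put $\cO=R_{\mathfrak p}$.

\begin{proposition}\label{planar}
Let $P$ be a sparse plane with basis $\xi,\eta$, and let $e$ be a state of a word $u$. Suppose that there are positions $i<j<i'<j'$ with
$$r_i(e),\,r_{i'}(e)\in\C\xi,\qquad r_j(e),\,r_{j'}(e)\in\C\eta,$$
and that no other pair of positions carries proportional roots lying in $P$. Then for every $f:R\to\theta_u$ in $\B_N$, the coefficient of $\delta_e$ in $f(1)$ belongs to $\cO[\xi^{-1}]+\cO[\eta^{-1}]$.
\end{proposition}

\begin{proof}
Let $\mathfrak q$ be a $G$-translate of $\mathfrak p$. If $x_s\notin\mathfrak q$, then $R_{\mathfrak q}\otimes_R\theta_s$ is the direct sum of the $(R_{\mathfrak q},R_{h^{-1}\mathfrak q})$-bimodules $R_{\mathfrak q}\delta_h$. We call them \emph{thin} pieces. If $x_s\in\mathfrak q$, then $s$ acts trivially on $R/\mathfrak q$, and $R_{\mathfrak q}\otimes_R\theta_s$ is an $(R_{\mathfrak q},R_{\mathfrak q})$-bimodule. We call it a \emph{thick} piece. Proceeding from left to right, we decompose each $\cO\otimes_R\theta_v$ as a direct sum of tensor products of pieces. In the summand containing $\delta_{e'}$, the $l$-th piece is thick exactly when $r_l(e')\in P$.

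We may assume that $f$ is a single diagram, whose boxes have at most $N$ inputs and at most $N$ outputs. After localization it is a sum of diagrams whose strands are labelled by pieces, and whose boxes are components of the original boxes. The cups and caps pair each thick piece with itself, and each thin piece with its inverse. So section \ref{graph} applies to labelled diagrams. Consider one labelled diagram whose coefficient on $\delta_e$ is not zero. Its thick strands, with the boxes they touch, form a planar graph $\Theta$.

Expanding the coefficient over $Q$, we find a state at each horizontal level, the last one being $e$, such that the matrix coefficients between consecutive states are non-zero. Each box preserves the product of a state, so every strand gets a well defined root. The roots at one box lie in a single translate $g\Phi_N$. As $P$ is sparse, the thick strands at one box have proportional roots. Hence the root is constant, up to scalars, on each component of $\Theta$.

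It follows that the only endpoints which $\Theta$ can join are $i$ with $i'$, and $j$ with $j'$. It cannot join both pairs, because two distinct components would have to cross. By symmetry we may suppose that $j$ and $j'$ are not joined.

Each thick endpoint $l\neq i,i'$ is then the only endpoint of its component. Enclose this component, with everything it surrounds, in a disc. We can take these discs disjoint, and such that the boundary of each meets only thin strands and the thick strand next to $l$. The content of the disc is a morphism from a product of thin pieces to the thick piece $R_{\mathfrak q}\otimes_R\theta_s$ in position $l$. Its source is generated by an element $z$ with $zq=g(q)z$, for some $g\in G$. So its image is zero or lies in some $R_{\mathfrak q}\delta_h$; here we use that $\delta_h$ is monic.

The value of the labelled diagram at $1$ is therefore an $\cO$-linear combination of pure tensors whose factors outside the positions $i$ and $i'$ have the form $\delta_h$. To expand the two remaining factors in the $\delta_h$, we only need to invert $x_{s_i}$ and $x_{s_{i'}}$. In the coefficient of $\delta_e$ these denominators become powers of $r_i(e)$ and $r_{i'}(e)$. So this coefficient lies in $\cO[\xi^{-1}]$.
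\end{proof}

\section{Choice of a sparse plane}\label{plane}

\subsection{Products of two reflections}\label{two}

For a root $\beta$ with mirror $H$, let $\beta^\vee\in V$ be the vector orthogonal to $H$ with $\gen{\beta,\beta^\vee}=1$. We call it the \emph{coroot}. An element of $C_H$ acts on $V^*$ by $y\mapsto y+(\zeta-1)\gen{y,\beta^\vee}\beta$, for a root of unity $\zeta$. For two roots put
$$D(\beta,\beta')=1-\gen{\beta,\beta'^\vee}\gen{\beta',\beta^\vee}.$$

Fix $s\in\cS$ and $h\in\gen s\setminus\{1\}$. Put $\alpha=x_s$, and write $h(\alpha)=\zeta\alpha$. For $\beta=g\alpha$ and $\beta'=g'\alpha$ consider
\begin{equation}\label{ab}
a=ghg^{-1},\qquad b=g'h^{-1}g'^{-1},\qquad\omega=ab.
\end{equation}
Suppose that $D=D(\beta,\beta')\neq0$. Then $\beta$ and $\beta'$ span a plane, and $\omega$ is trivial on a complement of this plane. On the plane it has determinant $1$ and trace $2-(1-\zeta)(1-\zeta^{-1})D$. If moreover $D\neq1$, none of $\beta,\beta',\beta^\vee,\beta'^\vee$ is an eigenvector of $\omega$.

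The traces of $G$ lie in a finitely generated field, and only finitely many roots of unity have degree at most $2$ over such a field. So there is a finite set $Z\supset\{0,1\}$ with the following property: if $D\notin Z$, the eigenvalues of $\omega$ on the plane are not roots of unity.

\subsection{The plane}

We use two classical results \cite[chapters 2 and 8]{La}. The first is that the units of a finitely generated subring of $\C$ form a finitely generated group. The second is Lang's theorem: an irreducible curve in $(\C^\times)^2$ with infinitely many points in a finitely generated subgroup is a coset of a subtorus.

\begin{proposition}\label{good}
There are $\beta,\beta'\in G\alpha$ such that
\begin{enumerate}
\item[(a)] $D(\beta,\beta')\notin Z$;
\item[(b)] the plane $P$ spanned by $\beta$ and $\beta'$ is sparse;
\item[(c)] some path in $\Gamma$ goes from a vertex of the wall of $\beta$ to a vertex of the wall of $\beta'$ and has no edge with root in $P$.
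\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a family of candidates.} Let $\mathcal G$ be the identity component of the Zariski closure of $G$, and put $G^\circ=G\cap\mathcal G$. The group $G^\circ$ has finite index in $G$, is dense in $\mathcal G$, and acts irreducibly.

The function $1-\gen{\alpha,g\alpha^\vee}\gen{g\alpha,\alpha^\vee}$ is not constant on $\mathcal G$. Otherwise it would be zero, and $\gen{\alpha,g\alpha^\vee}$ would vanish nowhere. By Rosenlicht's theorem \cite{Ro}, a nowhere vanishing regular function on $\mathcal G$ with value $1$ at the identity is a character. But a character is not a matrix coefficient of an irreducible representation of dimension greater than $1$. So we can choose $g_0\in G^\circ$ with $D(\alpha,g_0\alpha)\notin Z$.

Put $\rho=hg_0h^{-1}g_0^{-1}$. In a suitable basis of $V^*$ we have $\rho=\rho_\lambda$, where
$$\rho_\tau=\mathrm{diag}(\tau,\tau^{-1},1,\ldots,1)$$
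and $\lambda$ is not a root of unity. We use subscripts for coordinates in this basis and in the dual basis of $V$. For two vectors put
$$E(y,z)=y_1y_2z_3^2-z_1z_2y_3^2 .$$
This quantity vanishes on linearly dependent pairs, over any field. It does not change when $\rho$ is applied to one of the two vectors.

We choose $g_1,g_2\in G^\circ$ such that, for $y=g_1\alpha$ and $z=g_2\alpha$,
\begin{itemize}
\item the first three coordinates of $y,z,y^\vee,z^\vee$ are all non-zero;
\item $E(y,z)\neq0$ and $E(y^\vee,z^\vee)\neq0$.
\end{itemize}
This is possible because each condition defines a non-empty open subset of $\mathcal G\times\mathcal G$. For the coordinates, this follows from irreducibility. For $E$, take $g_1=1$ and note that $\alpha_3=0$ and $\alpha_1\alpha_2\neq0$ by section \ref{two}, and likewise for $\alpha^\vee$.

We show that $\beta=y$ and $\beta'=\rho^nz$ are suitable for all large $n$. We have $D(y,\rho^nz)=\varphi(\lambda^n)$, where $\varphi(Y)$ is a Laurent polynomial with non-zero coefficients on $Y^2$ and $Y^{-2}$. This gives (a). It also shows that $\varphi$ has a zero $\mu\neq0$.

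\smallskip
\emph{Step 2: proof of (b).} For two roots with $D(\gamma,\gamma')\neq0$, put
$$\Pi=\frac{(\gamma\wedge\gamma')\otimes(\gamma^\vee\wedge\gamma'^\vee)}{D(\gamma,\gamma')}\in\Lambda^2V^*\otimes\Lambda^2V.$$
The denominator is the contraction of the numerator. Because of the invariant form, the plane spanned by the two roots determines the plane spanned by their coroots. So $\Pi$ only depends on the first plane, and the dependence is $G$-equivariant.

Let $A\subset\C$ be a finitely generated ring containing
\begin{itemize}
\item the matrix entries of all elements of $G$, and the coordinates of $y,z,y^\vee,z^\vee$;
\item the coordinates of the finitely many tensors $\Pi$ attached to pairs of roots in $\Phi_N$;
\item $\mu^{\pm1}$, $E(y,z)^{-1}$, $E(y^\vee,z^\vee)^{-1}$, and the coefficients of $\varphi(Y)/(Y-\mu)$.
\end{itemize}
If $P$ is not sparse, it is a translate of a plane spanned by two elements of $\Phi_N$. Its tensor $\Pi$ then has coordinates in $A$.

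Lang's theorem, applied to the line $X+Y=1$, shows that $1-\lambda^n/\mu$ is a unit of $A$ for only finitely many $n$. So for large $n$ there is a maximal ideal $\mathfrak m$ of $A$ containing $\varphi(\lambda^n)$. The two values of $E$ are units, so neither $y\wedge\rho^nz$ nor $y^\vee\wedge\rho^nz^\vee$ vanishes modulo $\mathfrak m$. Thus the denominator of $\Pi$ lies in $\mathfrak m$, while some coordinate of its numerator does not. Hence $\Pi$ has a coordinate outside $A$, and $P$ is sparse.

\smallskip
\emph{Step 3: proof of (c).} Fix paths from $g_1$ to $1$, from $1$ to $\rho$, and from $1$ to $g_2$. Their translates by powers of $\rho$ give a path from $g_1$ to $\rho^ng_2$. Its roots have the form $\rho^j\gamma$, with $0\leq j\leq n$ and $\gamma$ in a finite set independent of $n$. We claim that for large $n$, those lying in $P$ are proportional to $\beta$ or to $\beta'$. A shortest portion of the path joining the two walls then satisfies (c).

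If the claim fails, there are a root $\gamma$ and infinitely many pairs $(j,i)\in\mathbb N^2$ such that $\rho^{-j}y,\gamma,\rho^iz$ are linearly dependent, while $\gamma$ is proportional to neither of the other two vectors. Consider the closed set of those $(X,Y)\in(\C^\times)^2$ for which $\rho_X^{-1}y,\gamma,\rho_Yz$ are dependent. By Lang's theorem it contains a coset $\{(\lambda^{j}\tau^c,\lambda^{i}\tau^d)\}_{\tau\in\C^\times}$ passing through one of these pairs. As the pairs lie in $\mathbb N^2$ and $\lambda$ is not a root of unity, we can take $c,d\geq0$, not both zero. After replacing $y$ and $z$ by $\rho^{-j}y$ and $\rho^iz$, the vectors
$$\rho_{\tau^{-c}}\,y,\qquad\gamma,\qquad\rho_{\tau^d}\,z$$
are dependent for all $\tau$, and $\gamma$ is proportional to neither $y$ nor $z$.

If $c=0$, all the $\rho_\tau z$ lie in the plane spanned by $y$ and $\gamma$. This is impossible, as they span a space of dimension three. So $c>0$, and in the same way $d>0$. The minor on the coordinates $1,2,l$, for $l\geq3$, gives
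\begin{multline*}
\gamma_1(y_2z_l\tau^c-y_lz_2\tau^{-d})+\gamma_2(y_lz_1\tau^d-y_1z_l\tau^{-c})\\
+\gamma_l(y_1z_2\tau^{-c-d}-y_2z_1\tau^{c+d})=0.
\end{multline*}
The coefficient of $\tau^{c+d}$ shows that $\gamma_l=0$ for all $l\geq3$. Now take $l=3$, separate the positive from the negative powers of $\tau$, and put $\tau=1$. We obtain
$$y_2z_3\gamma_1+y_3z_1\gamma_2=0,\qquad y_3z_2\gamma_1+y_1z_3\gamma_2=0.$$
This system has determinant $E(y,z)\neq0$. So $\gamma=0$, a contradiction.
\end{proof}

\section{Conclusion of the proof of theorem \ref{converse}}\label{end}

Theorem \ref{pres} shows that (iii) implies (ii), and clearly (ii) implies (i). Suppose that $(G,\cS)$ is not a Dyer system. We will show that $\B_N\neq\B$ for all large $N$, so that $\B$ is not finitely generated.

\subsection{Four reflections}

Take $N$ so large that, for every $s\in\cS$, each loose element of $\gen s$ is joined to $1$ by a path of length at most $N$ avoiding the wall $H_s$. By lemma \ref{loose}, some $\gen s$ contains a loose element $h$. For this $h$ choose $\beta,\beta',P$ as in proposition \ref{good}, and $a,b,\omega$ as in (\ref{ab}).

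Delete from $\Gamma$ all edges with root in $P$, and let $C$ be the component containing the path of proposition \ref{good}(c). The reflections $a$ and $b$ preserve $P$, so they permute the components. Let $g\in C$ be a vertex of the wall of $\beta$. As $a$ is loose, $g$ is joined to $ag$ by a path of length at most $N$ avoiding that wall. As $P$ is sparse, this path has no edge with root in $P$. So $aC=C$, and in the same way $bC=C$.

For an integer $d$, put
$$t_1=a,\qquad t_2=b,\qquad t_3=\omega^db^{-1}\omega^{-d},\qquad t_4=\omega^da^{-1}\omega^{-d}.$$
Then $t_1t_2t_3t_4=1$. The roots $\beta,\beta',\omega\beta'$ are pairwise non-proportional, since $\omega\beta'$ is a multiple of $a\beta'$ and $\beta'$ is not an eigenvector of $\omega$. By section \ref{two}, their lines have infinite orbits under $\omega$. So we can fix $d$ such that the six roots
\begin{equation}\label{six}
\beta,\quad\beta',\quad\omega\beta',\quad\omega^d\beta,\quad\omega^d\beta',\quad\omega^{d+1}\beta'
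\end{equation}
are pairwise non-proportional.

Since $\omega C=C$, the wall of each $t_i$ has a vertex $g_i\in C$. Thus $t_i=g_ih_ig_i^{-1}$ with $h_i\in\gen{s_i}\setminus\{1\}$ and $s_i\in\cS$. After translating all these data by an element of $G$, we may assume that $1\in C$.

\subsection{Eight states}

Choose a path in $C$ from $1$ to $g_i$, and let $w_i$ be its underlying word in $\cS$. Let $u_i$ be the word formed by $w_i$, then $s_i$, then $w_i$ backwards. We consider two states of $u_i$. Both follow the letters of the path on $w_i$, and their inverses on the way back. In the middle, the \emph{active} state has $h_i$ and the \emph{passive} state has $1$. Their products are $t_i$ and $1$ respectively.

Put $u=u_1u_2u_3u_4u_1u_2u_3u_4$, and number its eight blocks modulo $8$. For $l\in\mathbb Z/8$, let $e_l$ be the state in which the blocks $l+1,\ldots,l+4$ are active and the others passive. The product $\overline{e_l}$ is a cyclic rotation of $t_1t_2t_3t_4$, so it equals $1$.

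The $t_i$ preserve $P$, and our paths have no root in $P$. So the roots of $e_l$ lying in $P$ are exactly those at the middles of the eight blocks. For $e_0$ they are, in order and up to scalars,
$$\beta,\quad\omega\beta',\quad\omega^{d+1}\beta',\quad\omega^d\beta,\quad\beta,\quad\beta',\quad\omega^d\beta',\quad\omega^d\beta.$$
By (\ref{six}), the state $e_0$ satisfies the hypothesis of proposition \ref{planar} with $\xi=\beta$ and $\eta=\omega^d\beta$.

\begin{lemma}\label{fold}
Let $e$ and $e'$ be states of $u$ with product $1$ which differ at exactly two positions $i<j$. Then $\delta_e-\delta_{e'}\in r_i(e)\,\theta_u$.
\end{lemma}

\begin{proof}
Let $e''$ agree with $e'$ at $i$ and with $e$ elsewhere. The congruences of section \ref{states} give $\delta_e-\delta_{e''}\in r_i(e)\theta_u$ and $\delta_{e''}-\delta_{e'}\in r_j(e')\theta_u$. Comparing $e''$ with $e$, we see that $\overline{e''}$ is a reflection with root $r_i(e)$. Comparing it with $e'$, we see that this reflection has root $r_j(e')$. So the two roots are proportional.
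\end{proof}

\subsection{A morphism outside $\B_N$}

The states $e_l$ and $e_{l+1}$ differ only at the middles of the blocks $l+1$ and $l+5$. By lemma \ref{fold} we can write
$$\delta_{e_l}-\delta_{e_{l+1}}=(c_l\xi+c'_l\eta)\,z_l,\qquad z_l\in\theta_u,\quad c_l,c'_l\in\C.$$
For $l=0$ the blocks concerned are $1$ and $5$, and for $l=-1$ they are $4$ and $8$. So we can take $(c_0,c_0')=(1,0)$ and $(c_{-1},c'_{-1})=(0,1)$. Summing over $\mathbb Z/8$ gives
$$\xi\sum_lc_lz_l=-\eta\sum_lc'_lz_l.$$
As $\theta_u$ is a free left $R$-module, the element $z=\eta^{-1}\sum_lc_lz_l$ belongs to $\theta_u$. It is a $Q$-linear combination of the $\delta_{e_l}$, so it commutes with $R$. Hence $f(1)=z$ defines a morphism $f:R\to\theta_u$ of $\B$.

The coefficient of $\delta_{e_0}$ in $z$ is $1/\xi\eta$. If it belonged to $\cO[\xi^{-1}]+\cO[\eta^{-1}]$, we would have $(\xi\eta)^{n-1}\in\xi^n\cO+\eta^n\cO$ for some $n\geq1$. This is false, as $\xi,\eta$ is a regular system of parameters of $\cO$. By proposition \ref{planar}, $f$ does not belong to $\B_N$. This proves theorem \ref{converse}. \hfill$\Box$

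\subsection{Proof of corollary \ref{orth}}

Orthogonal reflections have order $2$ and are determined by their mirrors. So we only have to check the classical fact that $G$ is strongly irreducible. Let $\mathcal G$ be the identity component of its Zariski closure. It is non-trivial because $G$ is infinite. It does not act by scalars, because the orthogonal scalars are $\pm1$. Suppose that $\mathcal G$ acts reducibly, and apply Clifford's theorem.

If $V$ is isotypic, then $V=U\otimes U'$ with both factors of dimension at least $2$, and every element of $G$ has the form $g\otimes g'$. No such element is a reflection.

Otherwise $G$ permutes several isotypic components transitively. A reflection which moves one of them exchanges two components of dimension one and preserves the others. So all the components are lines, and $G$ induces on them the full symmetric group. The form pairs these lines by an involution commuting with this symmetric group. As $\dim V\geq3$, the involution is trivial. Then $\mathcal G$ acts by $\pm1$ on each line, so it is trivial, a contradiction. \hfill$\Box$

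\end{document}
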